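# Tensor powers of $X_p$ as subspaces and quotients of independent sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alspach proved that $X_p\otimes X_p$ is not isomorphic to a complemented subspace of any Bourgain–Rosenthal–Schechtman space $R_p^\alpha$. We show that for $1\le q<2$ the space $X_q\otimes X_q$ does not embed in any $R_q^\alpha$ at all. The obstruction is already present in Hilbertian subspaces, whose distortion in $R_q^\alpha$ we determine up to a constant independent of $\alpha$. For $1<q<2$ and $k\ge2$ we also show that if $\otimes^kX_q$ embeds in an independent sum of arbitrary subspaces of $L_q$, then a single summand contains a copy which is complemented in $L_q$. There is a corresponding theorem for quotients when $p>2$. As a by-product, the spaces $\otimes^kX_p$ are primary.

**Contents**

0. Introduction
1. The spaces $\otimes^kX_p$ and $R_p^\alpha$
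2. Arrays in unconditional sums
3. $X_q\otimes X_q$ does not embed in $R_q^\alpha$
4. Operators on $\otimes^kX_p$
5. Quotient maps onto $\otimes^kX_p$
6. One summand is enough
7. $\otimes^kX_p$ is primary
8. Final remarks and open problems

## 0. Introduction

This paper compares two families of $\mathcal L_p$-spaces: Schechtman's tensor powers $\otimes^kX_p$ of Rosenthal's space [R], [S], and the spaces $R_p^\alpha$, $\alpha<\omega_1$, which Bourgain, Rosenthal and Schechtman built from independent sums [BRS].

The closest earlier result is the main theorem of Alspach's memoir [A, Theorem 8.3]. Suppose that $p>2$ and that $X_p\otimes X_p$ embeds complementably in a $(p,2)$-sum of subspaces of $L_p$ with uniformly unconditional bases. Then it embeds complementably in the sum of finitely many of them. Hence $X_p\otimes X_p$ is not complemented in any $R_p^\alpha$ [A, Corollary 8.4]. Later work on these spaces includes factorization theorems [KM1], [KM2] and extensions to other function spaces [KMS], but we know of no strengthening of Alspach's theorem.

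We give two, and neither requires a projection. Write $c(X,Y)$ for the infimum of $\|S\|\|S^{-1}\|$ over the isomorphic embeddings $S$ of $X$ into $Y$. For a non-zero symmetric $f\in L_2$ and $q<2$, let $H_q(f)$ be the closed span in $L_q$ of a sequence of independent copies of $f$. These spaces and their tensor products are isomorphic to $\ell_2$.

**Theorem 0.1.** *Let $1\le q<2$ and $k\ge2$. There is $C=C(q,k)$ with the following property. If $f_1,\dots,f_k\in L_2$ are non-zero and symmetric, $w_s=\|f_s\|_q/\|f_s\|_2$, and $\omega2\le\alpha<\omega_1$, then*
$$C^{-1}\frac{\min_s w_s}{w_1\cdots w_k}\le c\big(H_q(f_1)\otimes\dots\otimes H_q(f_k),\,R_q^\alpha\big)\le C\,\frac{\min_s w_s}{w_1\cdots w_k}.$$
*Consequently $X_q\otimes X_q$ is not isomorphic to a subspace of any $R_q^\alpha$. For $2<p<\infty$, $X_p\otimes X_p$ is not isomorphic to a quotient of any $R_p^\alpha$.*

We say that the identity of $Z$ *factors through* an operator $D:E\to F$ if $I_Z=BDA$ for some operators $A,B$. In that case $DA(Z)$ is a copy of $Z$ which is complemented in $F$. Below $P_n$ is the projection onto the $n$th summand.

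**Theorem 0.2.** *Let $k\ge2$ and $1<q<2<p<\infty$.*

*(a) Let $Q$ be an operator from an independent sum $(\sum Y_n)_I\subset L_p$ onto $\otimes^kX_p$. Then for some $n$ the identity of $\otimes^kX_p$ factors through $Q|_{Y_n}$. In particular $Y_n$ contains a complemented copy of $\otimes^kX_p$.*

*(b) Let $S$ be an isomorphism from $\otimes^kX_q$ into an independent sum $(\sum Y_n)_I\subset L_q$. Then for some $n$ the identity of $\otimes^kX_q$ factors through $P_nS$, regarded as an operator into $L_q$. In particular $Y_n$ contains a copy of $\otimes^kX_q$ which is complemented in $L_q$.*

The $(p,2)$-sums of [A] are isomorphic to independent sums of isometric copies of the summands [A, Remark 2.3]. Thus (a) removes the unconditional bases from Alspach's theorem, which answers Problem 3 of [A, Section 9]. It also replaces the projection by a surjection, finitely many summands by one, and the square by any higher power.

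Theorem 0.2 fails for $k=1$, since $X_p$ is an independent sum of lines. In neither theorem can subspaces and quotients be interchanged. Indeed, for $p>2$ the space $X_p\otimes X_p$ embeds in $(\sum\ell_2)_p$ and in $R_p^{\omega2}$ [A, Sections 4 and 7].

We will use three known inequalities.

**Theorem 0.3.** *Let $1\le q<2<p<\infty$, and let $(f_l)$ be independent and of mean zero. The constants below depend only on $p$ or $q$.*

*(a) (Rosenthal [R])* $\ \|\sum f_l\|_p\sim\max\{(\sum\|f_l\|_p^p)^{1/p},(\sum\|f_l\|_2^2)^{1/2}\}$.

*(b) (Johnson–Schechtman [JS])* $\ \|\sum f_l\|_q\sim\inf\{(\sum\|g_l\|_2^2)^{1/2}+(\sum\|h_l\|_q^q)^{1/q}:f_l=g_l+h_l\}$.

*(c) Let $(h_l)$ be a martingale difference sequence for $(\mathcal A_l)$. Let $K_l\ge0$ be any functions with $\mathbb E(h_l^2|\mathcal A_{l-1})\le\mathbb E(K_l|\mathcal A_{l-1})$. Then*
$$\Big\|\sum h_l\Big\|_p^p\le C\Big(\sum\|h_l\|_p^p+\Big\|\sum K_l\Big\|_{p/2}^{p/2}\Big).$$

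Part (c) combines Burkholder's martingale form of (a) with the Burkholder–Davis–Gundy inequality $\|\sum\mathbb E(K_l|\mathcal A_{l-1})\|_{p/2}\le C\|\sum K_l\|_{p/2}$. Both are in [B].

In Section 1 we fix models for the spaces. Section 2 contains the gliding hump argument common to both theorems. In Section 3 we prove Theorem 0.1 by showing that the diagonals of an array in $R_q^\alpha$ are controlled by its rows and columns. Comparing different directions in an array is an idea of Schechtman [S], also used in [A, Section 3].

Section 4 treats complemented embeddings. In Section 5 we show that a quotient map from a subspace of $L_p$ onto $\otimes^kX_p$ always factors the identity. The dual statement is analogous to the theorem that a copy of $L_p$ in $L_p$ contains a complemented copy [JMST, Theorem 9.1]. In Section 6 we deduce Theorem 0.2 and show that $X_p\otimes X_p$ is not minimal among the $\mathcal L_p$-spaces outside the scale $R_p^\alpha$. Sections 7 and 8 answer the primariness question in Problem 6 of [A], and Problem 2 of [A].

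Scalars are real. Throughout $1\le q<2<p<\infty$, and $p$ and $q$ are conjugate whenever duality is involved. We write $\langle f,g\rangle=\int fg$. The letter $C$ denotes constants which may change from line to line, and $\sim$ denotes equivalence up to such constants. The $\sigma_i$ are independent random signs, and $\mathbb E_\sigma$ is the average over them. References to [A] follow the arXiv version.

## 1. The spaces $\otimes^kX_p$ and $R_p^\alpha$

**Definition 1.1.** Let $Y_n$ be a closed space of mean zero functions in $L_r(\Omega_n)$, where $\Omega_n$ is a separable probability space. The *independent sum* $(\sum Y_n)_I$ is the closed span of the $Y_n$ in $L_r(\prod\Omega_n)$. For $X\subset L_r(\Omega)$ and $X'\subset L_r(\Omega')$, the *tensor product* $X\otimes X'$ is the closed span of the products $x\otimes x'$ in $L_r(\Omega\times\Omega')$.

The projections $P_J=\sum_{n\in J}P_n$ on an independent sum are conditional expectations. By Fubini's theorem, the isomorphic type of $X\otimes X'$ depends only on those of the factors. We may therefore choose a convenient model of $X_p$.

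Say that $x$ has *mass* $\mu\in(0,1]$ if $\mathbb Ee^{itx}=\exp(\mu(\cos t-1))$. Such a symmetrized Poisson variable satisfies $\|x\|_2^2=\mu$ and $\|x\|_r^r\sim\mu$ for $1\le r<\infty$. Masses add when independent variables are added.

Partition $\mathbb N$ into infinite sets $I_d$, $d\in\mathbb N$. Let $(x_i)$ be independent, with $x_i$ of mass $\mu_i=2^{-d}$ for $i\in I_d$, and let $X_r=[x_i]\subset L_r$. By Theorem 0.3(a), $X_p$ is Rosenthal's space with weights $\mu_i^{1/2-1/p}$.

The map $f\mapsto(\langle f,x_i\rangle/\mu_i)$ is bounded from $L_2$ to $\ell_2(\mu)$ and from $L_\infty$ to $\ell_\infty$. Interpolation and Theorem 0.3(a) show that the orthogonal projection onto $X_p$ is bounded on $L_p$. So $X_q$ is isomorphic to $X_p^*$.

For $\mathbf i\in\mathbb N^k$ put $x_{\mathbf i}=x_{i_1}\otimes\dots\otimes x_{i_k}$ and $\mu_{\mathbf i}=\mu_{i_1}\cdots\mu_{i_k}$. Define
$$Z_r^k=\otimes^kX_r=[x_{\mathbf i}],\qquad \Delta_r^k=[x_{\mathbf i}:i_1\le\dots\le i_k],\qquad Z_r^0=\Delta_r^0=\mathbb R.$$
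Khintchine's inequality gives
$$\Big\|\sum a_{\mathbf i}x_{\mathbf i}\Big\|_r\sim\Big\|\Big(\sum a_{\mathbf i}^2x_{\mathbf i}^2\Big)^{1/2}\Big\|_r,\tag{1.1}$$
and the same holds for tensor products of any independent symmetric sequences. Thus $(x_{\mathbf i})$ is unconditional. Under $\langle\cdot,\cdot\rangle$, the spaces $Z_q^k$ and $\Delta_q^k$ are isomorphically the duals of $Z_p^k$ and $\Delta_p^k$.

Let $E_a=[x_{\mathbf j}:j_1\le\dots\le j_{k-1}\le a]$, which is finite dimensional. The finitely supported elements of $\Delta_r^k$ are the finite sums $\sum_ae_a\otimes x_a$ with $e_a\in E_a$.

**Definition 1.2.** A *block* is a finite sum $\sum_{i\in F}\pm x_i$. The mass of the block, and of $F$, is $\sum_{i\in F}\mu_i$. A *block map* is an operator $U=U_1\otimes\dots\otimes U_k$ such that, for each $s$, the $U_sx_a$ are disjointly supported blocks of masses $\mu_a$.

A block map preserves joint distributions. It is therefore an isometry on every $Z_r^k$, and it preserves the pairing. Let $U^\dagger:Z_p^k\to\Delta_p^k$ be the adjoint of $U|_{\Delta_q^k}$. Then $U^\dagger U$ is the identity on $\Delta_p^k$.

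The next lemma is contained in [A, Lemma 6.6] when $k=2$.

**Lemma 1.3.** *$Z_p^k$ is isomorphic to a complemented subspace of $\Delta_p^k$.*

*Proof.* For each permutation $\pi$ of $\{1,\dots,k\}$ choose an increasing, mass preserving map $\psi_\pi:\mathbb N\to\mathbb N$, in such a way that the ranges are disjoint. Assign to each $\mathbf i$ a permutation $\pi$ with $i_{\pi(1)}\le\dots\le i_{\pi(k)}$, and send $\mathbf i$ to $(\psi_\pi(i_{\pi(1)}),\dots,\psi_\pi(i_{\pi(k)}))$. This map is injective. It induces an isometry on the span of each of the $k!$ classes of indices. The lemma follows by unconditionality. ∎

Recall that $R_r^0$ is the space of constants and that $R_r^{\alpha+1}=L_r(\{-1,1\})\otimes R_r^\alpha$. For a limit ordinal $\beta$, $R_r^\beta$ is spanned by the constants and the independent sum of the mean zero parts of the $R_r^\alpha$, $\alpha<\beta$.

We use the description by trees from [BRS]. Let $\Gamma_0=\emptyset$. Obtain $\Gamma_{\alpha+1}$ by adding a least element to $\Gamma_\alpha$. For limit $\beta$ let $\Gamma_\beta$ be the disjoint union of the earlier $\Gamma_\alpha$. Each $\Gamma_\alpha$ is countable and has no infinite chain, and the predecessors of any element form a chain. By induction, $R_r^\alpha$ is the closed span in $L_r(\{-1,1\}^{\Gamma_\alpha})$ of the Walsh functions $\chi_\kappa$, where $\kappa$ runs over the chains of $\Gamma_\alpha$.

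The orthogonal projection onto $R_p^\alpha$ is bounded ([BRS]; see also [KM2, Theorem 3.3]). Hence $(R_p^\alpha)^*$ is isomorphic to $R_q^\alpha$.

## 2. Arrays in unconditional sums

In this section $Y$ is a closed subspace of $L_r$, $1\le r<\infty$. We are given projections $P_n$ on $Y$ such that $P_nP_m=0$ for $n\ne m$ and $\|P_J\|\le2$ for all finite $J$.

**Lemma 2.1.** *Let $(y_\gamma)$ be bounded in $Y$, let $\lim_\gamma$ be the limit along an ultrafilter, and let $\varepsilon>0$. There is $m$ such that $\lim_\gamma\|P_Jy_\gamma\|<\varepsilon$ for all finite $J\subset(m,\infty)$.*

*Proof.* The space $L_r$ has cotype $t=\max(r,2)$. So $\sum_l\|P_{J_l}y\|^t\le C\|y\|^t$ for disjoint finite sets $J_l$. Hence there cannot be infinitely many disjoint finite sets $J$ with $\lim_\gamma\|P_Jy_\gamma\|\ge\varepsilon$. ∎

In particular $Py=\sum_nP_ny$ converges for every $y\in Y$.

Fix a free ultrafilter $\mathcal W$ on $\mathbb N$. Put $\lim_{\mathbf i}=\lim_{i_1}\cdots\lim_{i_k}$, with each limit along $\mathcal W$ and the limit in $i_k$ taken first. This is the limit along an ultrafilter on $\mathbb N^k$, whose members we call *large*. A *line in direction $s$* is a sequence $(\mathbf i(n))_n$ in $\mathbb N^k$ whose $s$th coordinate is $n$ and whose other coordinates are constant.

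The next lemma splits an array into a part which stays in finitely many summands and $k$ further parts. The $s$th of these can be made disjoint along a line in direction $s$.

**Lemma 2.2.** *Let $(y_{\mathbf i})_{\mathbf i\in\mathbb N^k}$ be bounded in $Y$ and let $\varepsilon>0$. Let $\mathcal F$ be a family of non-empty finite sets such that every member of $\mathcal W$ contains a member of $\mathcal F$. There are an integer $m_0$ and bounded arrays $(y^s_{\mathbf i})$, $1\le s\le k$, with the following properties.*

*(a) $\|Py_{\mathbf i}-P_{[1,m_0]}y_{\mathbf i}-\sum_sy^s_{\mathbf i}\|\le\varepsilon$ for all $\mathbf i$.*

*(b) Given $s$, $N$ and a large set $G$, there are a line $(\mathbf i(n))$ in direction $s$, disjoint sets $F_1,\dots,F_N\in\mathcal F$, and disjoint finite sets $J_1,\dots,J_N$ such that*
$$\mathbf i(n)\in G\quad\text{and}\quad\|y^s_{\mathbf i(n)}-P_{J_l}y_{\mathbf i(n)}\|<2\varepsilon\qquad(n\in F_l,\ l\le N).$$

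*Proof.* By Lemma 2.1 choose integers $m_0\le m_1(i_1)\le\dots\le m_k(i_1,\dots,i_k)$ such that, for $0\le s\le k$,
$$\lim_{i_{s+1}}\cdots\lim_{i_k}\|P_Jy_{\mathbf i}\|<\varepsilon\quad\text{for all finite }J\subset(m_s(i_1,\dots,i_s),\infty).\tag{2.1}$$
For $s=k$ no limit is taken. Put $y^s_{\mathbf i}=P_{(m_{s-1},m_s]}y_{\mathbf i}$. The case $s=k$ of (2.1) gives (a).

For (b), fix $i_1,\dots,i_{s-1}$ such that the corresponding section of $G$ is large. Put $b_0=m_{s-1}(i_1,\dots,i_{s-1})$. Suppose that $F_1,\dots,F_{l-1}$ and $b_0<\dots<b_{l-1}$ have been chosen. By (2.1) for $s-1$, the following hold for all $i_s$ in some member of $\mathcal W$:

- $i_s\notin F_1\cup\dots\cup F_{l-1}$;
- the section of $G$ at $(i_1,\dots,i_s)$ is large (for $s=k$ this means $\mathbf i\in G$);
- $\lim_{i_{s+1}}\cdots\lim_{i_k}\|P_{(b_0,b_{l-1}]}y_{\mathbf i}\|<\varepsilon$.

Choose $F_l\in\mathcal F$ consisting of such $i_s$. Choose $b_l>b_{l-1}$ which exceeds $m_s(i_1,\dots,i_s)$ for all $i_s\in F_l$, and put $J_l=(b_{l-1},b_l]$. For $i_s\in F_l$,
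$$P_{J_l}y_{\mathbf i}-y^s_{\mathbf i}=P_{(m_s,b_l]}y_{\mathbf i}-P_{(b_0,b_{l-1}]}y_{\mathbf i}.$$
For each $i_s\in F_1\cup\dots\cup F_N$, there is a large set of $(i_{s+1},\dots,i_k)$ for which $\mathbf i\in G$ and both terms on the right have norm less than $\varepsilon$. Any point in the intersection of these finitely many sets determines the required line. ∎

## 3. $X_q\otimes X_q$ does not embed in $R_q^\alpha$

Fix $1\le q<2$ and $\Gamma=\Gamma_\alpha$. For $t\in\Gamma$ let $\Gamma(t)=\{t':t'\ge t\}$. Let $P_t$ be the projection on $R_q^\alpha$ which fixes $\chi_\kappa$ if $\kappa$ meets $\Gamma(t)$ and annihilates it otherwise.

If $J$ is an antichain, then a chain meets at most one of the sets $\Gamma(t)$, $t\in J$. So $I-P_J$ is the conditional expectation which integrates out the coordinates in $\bigcup_{t\in J}\Gamma(t)$, and $\|P_J\|\le2$. Thus Section 2 applies to the projections indexed by any antichain.

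An induction on $\alpha$ would lose a constant at every step. We avoid this by cutting the tree only once.

**Lemma 3.1.** *Let $(y_{\mathbf i})$ be bounded in $R_q^\alpha$ and let $\varepsilon>0$. There is a finite, downward closed set $A\subset\Gamma$ such that $\lim_{\mathbf i}\|P_Jy_{\mathbf i}\|\le\varepsilon$ for every finite set $J$ of minimal elements of $\Gamma\setminus A$.*

*Proof.* We first prove the assertion, for all $\varepsilon$, with $\Gamma(t)$ in place of $\Gamma$. Since there are no infinite chains, we may assume it for the immediate successors $t_1,t_2,\dots$ of $t$. If there are none, take $A=\{t\}$.

By Lemma 2.1 there is $m\ge1$ such that $\lim_{\mathbf i}\|P_Jy_{\mathbf i}\|<\varepsilon/2$ for all finite $J\subset\{t_n:n>m\}$. For $n\le m$ choose $A_n\subset\Gamma(t_n)$ for the error $\varepsilon/2m$. By the triangle inequality, $A=\{t\}\cup A_1\cup\dots\cup A_m$ has the required property.

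The same step, applied to the minimal elements of $\Gamma$, proves the lemma. ∎

**Proposition 3.2.** *Let $(y_{\mathbf i})_{\mathbf i\in\mathbb N^k}$ be bounded in $R_q^\alpha$, and suppose that $\lim_{\mathbf i}\langle y_{\mathbf i},\chi_\kappa\rangle=0$ for every chain $\kappa$. Fix $N$. Let $\Lambda_s$ be the supremum of $\|\sum_{l=1}^N\pm y_{\mathbf i_l}\|_q$ over all signs and all choices of $N$ distinct points on a line in direction $s$. Then for every $\eta>0$ there is a large set $G$ such that*
$$\min_\pm\Big\|\sum_{l=1}^N\pm y_{\mathbf i_l}\Big\|_q\le C\sum_{s=1}^k\Lambda_s+\eta\qquad(\mathbf i_1,\dots,\mathbf i_N\in G).$$
*The constant $C$ depends only on $q$.*

*Proof.* Let $\varepsilon>0$. Take $A$ from Lemma 3.1, and let $M$ be the set of minimal elements of $\Gamma\setminus A$. Let $\mathcal A$ be the finite $\sigma$-algebra generated by the coordinates in $A$. Then $\sum_{t\in M}P_t=I-\mathbb E(\cdot|\mathcal A)$, and $\lim_{\mathbf i}\|\mathbb E(y_{\mathbf i}|\mathcal A)\|_q=0$ by hypothesis.

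Apply Lemma 2.2 to $(P_t)_{t\in M}$, with $\mathcal F$ the family of singletons. By the choice of $A$,
$$\lim_{\mathbf i}\Big\|y_{\mathbf i}-\sum_sy^s_{\mathbf i}\Big\|_q\le2\varepsilon.\tag{3.1}$$

Give each atom $a$ of $\mathcal A$ its normalized measure. For $f\in L_q$, let $\theta(f)$ be the $\mathcal A$-measurable function whose value on $a$ is
$$\inf\{N^{1/2}\|g\|_{L_2(a)}+N^{1/q}\|h\|_{L_q(a)}:f|_a=g+h\}.$$
Then $\theta$ is subadditive, and $\|\theta(f)-\theta(f')\|_q\le N\|f-f'\|_q$. Since $L_2(a)$ has type $2$ and $L_q(a)$ has type $q$, arbitrary functions $f_1,\dots,f_N$ satisfy
$$\Big(\mathbb E_\sigma\Big\|\sum\sigma_lf_l\Big\|_q^q\Big)^{1/q}\le2\big\|\max_l\theta(f_l)\big\|_q.\tag{3.2}$$
If the $f_l$ are independent and of mean zero on each atom, then Theorem 0.3(b) and Hölder's inequality, applied on each atom, give
$$\Big\|\frac1N\sum\theta(f_l)\Big\|_q\le C\Big\|\sum f_l\Big\|_q.\tag{3.3}$$

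Put $\theta^s=\lim_{\mathbf i}\theta(y^s_{\mathbf i})$, the limit being taken in the finite dimensional space $L_q(\mathcal A)$. Apply Lemma 2.2(b) to the large set on which $\|\theta(y^s_{\mathbf i})-\theta^s\|_q<\varepsilon$. We obtain distinct points $\mathbf i_1,\dots,\mathbf i_N$ on a line in direction $s$, and disjoint sets $J_l\subset M$, such that the functions $f_l=P_{J_l}y_{\mathbf i_l}$ satisfy $\|\theta(f_l)-\theta^s\|_q\le3N\varepsilon$.

For $t\in M$, a function $P_ty$ depends only on the coordinates in $A\cup\Gamma(t)$, and $\mathbb E(P_ty|\mathcal A)=0$. So (3.3) applies to the $f_l$. Moreover
$$\sum_lf_l=\mathbb E_\sigma\Big(\sum_l\sigma_lP_{J_l}\Big)\Big(\sum_l\sigma_ly_{\mathbf i_l}\Big)$$
has norm at most $4\Lambda_s$. Therefore $\|\theta^s\|_q\le C\Lambda_s+3N\varepsilon$.

By (3.1), the function $\theta^0=\lim_{\mathbf i}\theta(y_{\mathbf i})$ satisfies
$$\|\theta^0\|_q\le C\sum_s\Lambda_s+(3k+2)N\varepsilon.$$
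Let $G$ be the large set on which $\|\theta(y_{\mathbf i})-\theta^0\|_q<\varepsilon$. For any $N$ points of $G$ we have $\|\max_l\theta(y_{\mathbf i_l})\|_q\le\|\theta^0\|_q+N\varepsilon$. If $\varepsilon$ is small enough, (3.2) gives the result. ∎

*Proof of Theorem 0.1.* Assume that $\|f_s\|_2=1$. Let $(f_{s,i})_i$ be independent copies of $f_s$, and put $z_{\mathbf i}=f_{1,i_1}\otimes\dots\otimes f_{k,i_k}$.

For the lower bound, let $S$ be an embedding into $R_q^\alpha$ with $\|z\|_q\le\|Sz\|_q\le D\|z\|_q$. The $z_{\mathbf i}$ are orthonormal in $L_2$, hence weakly null in $L_q$. So Proposition 3.2 applies to $y_{\mathbf i}=Sz_{\mathbf i}$, and
$$\Lambda_s\le DN^{1/2}\prod_{t\ne s}w_t.$$
Every large set contains $N$ points any two of which differ in all coordinates. For these points the functions $\pm z_{\mathbf i_l}$ are independent copies of $f_1\otimes\dots\otimes f_k$. By the central limit theorem, their sum has norm at least $N^{1/2}/2$ once $N$ is large. Thus
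$$\tfrac12\le CD\sum_s\prod_{t\neq s}w_t\le CDk\,\frac{w_1\cdots w_k}{\min_sw_s}.$$

For the upper bound, assume that $w_1$ is the smallest weight, and put
$$|||a|||=\Big\|\Big(\sum_{\mathbf i}a_{\mathbf i}^2f_{1,i_1}^2\Big)^{1/2}\Big\|_q.$$
Any functions $v_j$ satisfy $(\sum\|v_j\|_q^2)^{1/2}\le\|(\sum v_j^2)^{1/2}\|_q\le(\sum\|v_j\|_2^2)^{1/2}$. Using this in the last $k-1$ variables, together with (1.1), we get
$$C^{-1}w_2\cdots w_k\,|||a|||\le\Big\|\sum a_{\mathbf i}z_{\mathbf i}\Big\|_q\le C\,|||a|||.$$

It remains to realize $|||\cdot|||$ in $R_q^{\omega2}$. Since $|||a|||\ge w_1\|a\|_2$, this norm changes by a factor of at most $2$ if $f_1$ is replaced by a dyadic step function $f'$ with $\|f_1-f'\|_2\le w_1/2$. By Khintchine's inequality, the new norm is equivalent to $\|\sum a_{\mathbf i}f'_{i_1}\otimes\sigma_{\mathbf i}\|_q$.

The space $R_q^\omega$ contains a sequence of independent signs. So the terms with a fixed $i_1$ can be realized in the mean zero part of $R_q^{\omega+n}$, for any sufficiently large $n$. Using different $n$ for different $i_1$ realizes the whole sum in $R_q^{\omega2}\subset R_q^\alpha$.

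Finally let
$$W_r=[x_i\otimes x_j:\mu_i=\mu_j]\subset X_r\otimes X_r.\tag{3.4}$$
The space $W_q$ contains $H_q(x)\otimes H_q(x)$ for $x$ of mass $2^{-d}$. The distortion of this subspace in $R_q^\alpha$ is at least $C^{-1}2^{d(1/q-1/2)}$. So $W_q$ embeds in no $R_q^\alpha$, and by duality $W_p$ is a quotient of no $R_p^\alpha$. Since $W_r$ is complemented in $X_r\otimes X_r$, the last assertions follow. ∎

## 4. Operators on $\otimes^kX_p$

From now on we use a particular ultrafilter $\mathcal W$. Choose free ultrafilters $\mathcal U$ on $\mathbb N$ and $\mathcal U_d$ on $I_d$, and put
$$\lim_{i\to\mathcal W}=\lim_{d\to\mathcal U}\lim_{i\to\mathcal U_d}.$$
Then $\lim_i\mu_i=0$. Every member of $\mathcal W$ has infinite intersection with infinitely many $I_d$, so it contains a finite set of mass $1$.

For an operator $D$ on $Z_p^k$ define
$$\lambda(D)=\lim_{\mathbf i}\langle Dx_{\mathbf i},x_{\mathbf i}\rangle/\mu_{\mathbf i}.$$
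This is a bounded linear functional, and $\lambda(I)=1$. The next result should be compared with [A, Proposition 6.3] for $k=2$ and with [KM1] for $k=1$, where the whole diagonal is assumed to be large.

**Proposition 4.1.** *If $\lambda(D)\ne0$, then the identity of $Z_p^k$ factors through $D$.*

*Proof.* We prove the following by induction on $k\ge0$. Let $\beta$ be a bounded bilinear form on $Z_p^k\times Z_q^k$ with $\lim_{\mathbf i}\beta(x_{\mathbf i},x_{\mathbf i})/\mu_{\mathbf i}=0$, and let $\varepsilon>0$. Then there is a block map $U$ such that
$$|\beta(Uf,Ug)|\le\varepsilon\|f\|_p\|g\|_q\qquad(f\in\Delta_p^k,\ g\in\Delta_q^k).\tag{4.1}$$
This is enough. Taking $\beta(f,g)=\langle Df-\lambda(D)f,g\rangle$ and $\varepsilon$ small makes $U^\dagger DU$ invertible on $\Delta_p^k$, and then Lemma 1.3 applies.

For $k=0$ we have $\beta=0$. For $k\ge1$ define
$$\beta'(e,e')=\lim_i\beta(e\otimes x_i,e'\otimes x_i)/\mu_i.$$
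This form is bounded, because $\|x_i\|_p\|x_i\|_q\le C\mu_i$, and it satisfies the hypothesis for $k-1$. Choose $U'$ such that $\beta''=\beta'(U'\cdot,U'\cdot)$ has norm at most $\varepsilon/2$ on $\Delta_p^{k-1}\times\Delta_q^{k-1}$.

Write $\beta_{u,v}(e,e')=\beta(U'e\otimes u,U'e'\otimes v)$. We choose disjoint blocks $u_a$ of mass $\mu_a$ such that, for $e\in E_a$ and $e'\in E_b$,
$$|\beta_{u_a,u_b}(e,e')-\delta_{ab}\mu_a\beta''(e,e')|\le2^{-a-b-1}\varepsilon\,\|e\otimes x_a\|_p\|e'\otimes x_b\|_q.\tag{4.2}$$
Suppose that $u_1,\dots,u_{a-1}$ have been chosen. Given any tolerance, there are $d$ with $2^{-d}\le\mu_a$ and infinitely many $i\in I_d$ for which $2^d\beta_{x_i,x_i}$ is within that tolerance of $\beta''$ on $E_a\times E_a$.

The sequence $(x_i)_{i\in I_d}$ is weakly null in $L_p$ and in $L_q$. So for fixed $v$ the forms $\beta_{x_i,v}$ and $\beta_{v,x_i}$ tend to $0$ on $E_a\times E_a$. Select $2^d\mu_a$ of these indices one after another, so that all cross terms, among themselves and with the earlier blocks, are sufficiently small. The sum $u_a$ of the corresponding $x_i$ satisfies (4.2).

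Put $U_kx_a=u_a$ and $U=U'\otimes U_k$. Let $f=\sum e_a\otimes x_a$ and $g=\sum e_a'\otimes x_a$ have norm one, and let $\xi$ denote the last variable. By orthogonality and Hölder's inequality,
$$\Big|\sum_a\mu_a\beta''(e_a,e_a')\Big|=\Big|\int\beta''\big(f(\cdot,\xi),g(\cdot,\xi)\big)\,d\xi\Big|\le\varepsilon/2.$$
Each term of $f$ or $g$ is a conditional expectation of it, and so has norm at most one. Summing (4.2) now gives (4.1). ∎

The next result is where $k\ge2$ is needed. Its $L_2$-estimate and its final comparison of norms follow [A, Lemmas 4.1 and 7.1].

**Proposition 4.2.** *Let $k\ge2$ and $Y=(\sum Y_n)_I\subset L_p$. Let $T:Z_p^k\to Y$ and $Q:Y\to Z_p^k$ be operators with $\lambda(QT)\ne0$. Then $\lambda(QP_nT)\ne0$ for some $n$.*

*Proof.* Constants in this proof may depend on $\|T\|$ and $\|Q\|$. Let $C_0=\|T\|^2\|x\|_p^{2k}$, where $x$ has mass $1$. We claim that
$$G_0=\{\mathbf i:\|Tx_{\mathbf i}\|_2^2\le C_0\mu_{\mathbf i}\}$$
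is large. Otherwise its complement is large. Choosing the factors in order, we then find a product $B_1\times\dots\times B_k$ of sets of mass $1$ inside the complement. This gives the contradiction
$$C_0<\sum_{\mathbf i\in B_1\times\dots\times B_k}\|Tx_{\mathbf i}\|_2^2=\mathbb E_\sigma\Big\|T\bigotimes_{s=1}^k\sum_{i\in B_s}\sigma_{s,i}x_i\Big\|_2^2\le C_0.$$

The vectors $y_{\mathbf i}=\mu_{\mathbf i}^{-1/p}Tx_{\mathbf i}$ and the functionals $y_{\mathbf i}^*(y)=\mu_{\mathbf i}^{-1/q}\langle Qy,x_{\mathbf i}\rangle$ are bounded. Given $\varepsilon>0$, apply Lemma 2.2 with $\mathcal F$ the family of finite sets of mass $1$. Put $\eta_s=\lim_{\mathbf i}y^*_{\mathbf i}(y^s_{\mathbf i})$. Then
$$\Big|\lambda(QT)-\sum_{n\le m_0}\lambda(QP_nT)-\sum_s\eta_s\Big|\le C\varepsilon.$$
It suffices to prove that $|\eta_s|\le C\varepsilon$ for each $s$.

Fix $N$ and $\delta>0$. Let $G$ be the large set of $\mathbf i\in G_0$ such that $|y^*_{\mathbf i}(y^s_{\mathbf i})-\eta_s|<\varepsilon$ and all coordinates of $\mathbf i$ have mass at most $\delta$. Take the line and the sets $F_l,J_l$ given by Lemma 2.2(b).

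We have $\mu_{\mathbf i(n)}=\nu\mu_n$, where $\nu$ is the product of the masses of the constant coordinates. Since $k\ge2$, $\nu\le\delta$. Put
$$z_l=\sum_{n\in F_l}\sigma_nx_{\mathbf i(n)},\qquad f=\sum_{l=1}^NP_{J_l}Tz_l,\qquad g=\sum_{l=1}^Nz_l.$$
Then $\|z_l\|_p\le C\nu^{1/p}$, $\mathbb E_\sigma\|Tz_l\|_2^2\le C_0\nu$, and $\|g\|_q\le C\nu^{1/q}N^{1/2}$.

For fixed signs, the terms of $f$ are independent and of mean zero. So Theorem 0.3(a) gives
$$\mathbb E_\sigma\|f\|_p\le C\big((N\nu)^{1/p}+(N\nu)^{1/2}\big).$$
On the other hand,
$$\frac{\mathbb E_\sigma\langle Qf,g\rangle}{N\nu}=\frac1N\sum_{l=1}^N\sum_{n\in F_l}\mu_n\,y^*_{\mathbf i(n)}(P_{J_l}y_{\mathbf i(n)})$$
is within $C\varepsilon$ of $\eta_s$. Therefore
$$|\eta_s|\le C\big(\varepsilon+N^{1/p-1/2}+\delta^{1/q-1/2}\big).$$
Let $N\to\infty$ and $\delta\to0$. ∎

**Remark 4.3.** If $T$ is an isomorphism onto a complemented subspace of $Y$, take for $Q$ a left inverse. The two propositions show that the identity factors through some $P_nT$. This already contains [A, Theorem 8.3].

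## 5. Quotient maps onto $\otimes^kX_p$

To pass from projections to quotient maps, we must turn liftings of single vectors into a bounded operator.

Partition each $I_d$ into *cells* $B_{d,n}$, $n\in\mathbb N$, each with $2^d$ elements and hence of mass $1$. A *box* is a product of $k$ cells. Limits in $d$ and $n$ are taken along $\mathcal U$. In this section $L_p=L_p[0,1]$, and $\mathbb E_j$ is the conditional expectation on the dyadic intervals of length $2^{-j}$.

We begin with one variable. Given linear maps $A_i$ and a block $u=\sum\pm x_i$, write $A_u=\sum\pm A_i$.

**Lemma 5.1.** *Let $E=\bigcup_aE_a$, and let $A_i:E\to L_p$, $i\in\mathbb N$, be linear. Put $S_{d,n}(e)=\sum_{i\in B_{d,n}}(A_ie)^2$. Suppose that for each $e\in E$*
$$\sup_{d,n}\|S_{d,n}(e)\|_{p/2}<\infty\qquad\text{and}\qquad\lim_d\lim_n\|S_{d,n}(e)\|_{p/2}\le\|e\|_p^2.$$
*Then there are disjoint blocks $u_a$ of mass $\mu_a$ such that*
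$$\Big\|\sum_aA_{u_a}e_a\Big\|_p\le C\Big\|\sum_ae_a\otimes x_a\Big\|_p$$
*for all finite sums with $e_a\in E_a$.*

*Proof.* Enumerate the maps $A_i$, $i\in B_{d,n}$, as $A_{d,n,m}$, $1\le m\le2^d$. Taking weak limits in the reflexive space $L_{p/2}$, define non-negative quadratic forms
$$K_{d,m}(e)=\lim_n(A_{d,n,m}e)^2,\qquad K_d=\sum_mK_{d,m},\qquad K(e)=\lim_dK_d(e).$$
Also put $\varphi_{d,m}(e)=\lim_n\|A_{d,n,m}e\|_p^p$. Then $\|K(e)\|_{p/2}\le\|e\|_p^2$, and
$$\max\Big\{\sum_m\varphi_{d,m}(e),\ \|K_d(e)\|_{p/2}^{p/2}\Big\}\le\lim_n\|S_{d,n}(e)\|_{p/2}^{p/2}.\tag{5.1}$$

Let $\varepsilon_a=2^{-a}\mu_a$. We will construct the blocks $u_a$, integers $0=j_0<j_1<\cdots$, and linear maps $G_a$ from $E_a$ into the range of $\mathbb E_{j_a}-\mathbb E_{j_{a-1}}$. For $e\in E_a$ they will satisfy
$$\begin{aligned}
\|A_{u_a}e-G_ae\|_p&\le\varepsilon_a\|e\|_p,\\
\|G_ae\|_p^p&\le C\mu_a\|e\|_p^p,\\
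\mathbb E_{j_{a-1}}(G_ae)^2&\le4\mu_a\mathbb E_{j_{a-1}}K(e)+5\varepsilon_a\|e\|_p^2,
\end{aligned}\tag{5.2}$$
with $C$ depending only on $p$.

We first check that this proves the lemma. Let $f=\sum e_a\otimes x_a$ have norm one. Theorem 0.3(a) in the last variable gives $\sum\mu_a\|e_a\|_p^p\le C$. Hence also $\sum\varepsilon_a(\|e_a\|_p+\|e_a\|_p^2)\le C$. Since $K$ is quadratic and the $x_a$ are orthogonal,
$$\Big\|\sum_a\mu_aK(e_a)\Big\|_{p/2}=\Big\|\int K(f(\cdot,\xi))\,d\xi\Big\|_{p/2}\le\int\|f(\cdot,\xi)\|_p^2\,d\xi\le1.$$
Theorem 0.3(c) now bounds $\|\sum G_ae_a\|_p$. The first line of (5.2) then bounds $\|\sum A_{u_a}e_a\|_p$.

*Selection of positions in a cell.* Fix $a$, suppose the earlier steps are complete, and put $j=j_{a-1}$. Let $\mathcal N$ be a finite $\frac12$-net in the unit sphere of $E_a$. For given $d$ and $m\le 2^d$, let $v_m$ be the vector whose entries are

- the number $1$;
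- the quadratic form $\mathbb E_jK_{d,m}$ on $E_a$;
- the numbers $\varphi_{d,m}(e)$ and $\int K_{d,m}(e)K_d(e)^{p/2-1}$, for $e\in\mathcal N$.

These vectors lie in a space whose finite dimension $\rho$ does not depend on $d$. Choose $d$ such that

- $2^{d-1}\mu_a\ge\rho$;
- the right side of (5.1) is at most $2$ for $e\in\mathcal N$;
- $\mathbb E_jK_d(e)\le\mathbb E_jK(e)+\varepsilon_a\|e\|_p^2$ for $e\in E_a$.

We use a standard rounding argument. The polytope
$$\Big\{t\in[0,1]^{2^d}:\sum t_mv_m=\mu_a\sum v_m\Big\}$$
is non-empty. An extreme point has at most $\rho$ coordinates in $(0,1)$, so it has at least $2^d\mu_a-\rho$ coordinates equal to $1$. Let $L$ be a set of exactly $2^{d-1}\mu_a$ of these. All entries of the $v_m$ are non-negative, so $\sum_{m\in L}v_m\le\mu_a\sum_mv_m$ entry by entry. In particular,
$$\sum_{m\in L}\mathbb E_jK_{d,m}(e)\le\mu_a\mathbb E_jK(e)+\varepsilon_a\|e\|_p^2\qquad(e\in E_a).\tag{5.3}$$
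Pointwise we have $(\sum_LK_{d,m}(e))^{p/2}\le\sum_LK_{d,m}(e)K_d(e)^{p/2-1}$. With (5.1) this gives
$$\sum_{m\in L}\varphi_{d,m}(e)+\Big\|\sum_{m\in L}K_{d,m}(e)\Big\|_{p/2}^{p/2}\le4\mu_a\qquad(e\in\mathcal N).\tag{5.4}$$

*Selection of cells.* Let $\delta>0$ be small. We treat the elements $m\in L$ in turn, starting from the dyadic level $j$. Suppose that level $j'$ has been reached. For all $n$ in some member of $\mathcal U$:

- $\mathbb E_{j'}A_{d,n,m}$ is within $\delta/2$ of its limit, in the operator norm on $E_a$;
- $\mathbb E_{j'}(A_{d,n,m}e)^2\le\mathbb E_{j'}K_{d,m}(e)+\delta\|e\|_p^2$ for $e\in E_a$;
- $\|A_{d,n,m}e\|_p^p\le\varphi_{d,m}(e)+\delta$ for $e\in\mathcal N$.

Take two such integers $n\ne n'$ whose cells have not yet been used. Put $h=A_{d,n,m}-A_{d,n',m}$ on $E_a$. Choose $j''>j'$ with $\|h-\mathbb E_{j''}h\|\le\delta$, and set $h_m=(\mathbb E_{j''}-\mathbb E_{j'})h$. Then $\|h-h_m\|\le2\delta$, and
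$$\mathbb E_{j'}(h_me)^2\le4\,\mathbb E_{j'}\big(K_{d,m}(e)+\delta\|e\|_p^2\big)\qquad(e\in E_a),$$
$$\|h_me\|_p^p\le4^p\big(\varphi_{d,m}(e)+\delta\big)\qquad(e\in\mathcal N).$$
Continue from level $j''$ with the next element of $L$.

Let $j_a$ be the final level, and put $G_a=\sum_{m\in L}h_m$. The sum of the maps $h$ is $A_{u_a}$ for a block $u_a$ of mass $2|L|2^{-d}=\mu_a$.

For small $\delta$, the first line of (5.2) is clear. The third follows from (5.3) and the conditional orthogonality of martingale differences. The second holds for $e\in\mathcal N$ by Theorem 0.3(c) and (5.4). It extends to $E_a$ because $\|G_a\|\le2\max_{e\in\mathcal N}\|G_ae\|_p$. ∎

**Proposition 5.2.** *Let $A$ be a linear map from the linear span of $(x_{\mathbf i})_{\mathbf i\in\mathbb N^k}$ into $L_p$. Suppose that*
$$\sup_{\mathbf B}\Big\|\Big(\sum_{\mathbf i\in\mathbf B}(Ax_{\mathbf i})^2\Big)^{1/2}\Big\|_p<\infty,\tag{5.5}$$
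*where $\mathbf B$ runs over the boxes. Then there is a block map $U$ such that $AU$ extends to a bounded operator on $\Delta_p^k$.*

*Proof.* We use induction on $k$, the case $k=0$ being trivial. Put $A_ie=A(e\otimes x_i)$ for finitely supported $e\in Z_p^{k-1}$, and define $S_{d,n}(e)$ as in Lemma 5.1. By (5.5), $\sup_{d,n}\|S_{d,n}(e)\|_{p/2}<\infty$ for each $e$.

Let $(\gamma_i)$ be independent Gaussian variables normalized in $L_p$. Then
$$\|S_{d,n}(e)\|_{p/2}^{1/2}=\Big\|\sum_{i\in B_{d,n}}A_ie\otimes\gamma_i\Big\|_p.$$
Separable subspaces of ultraproducts of $L_p$-spaces embed isometrically in $L_p$. So there is a linear map $A'$ into $L_p$ with
$$\|A'e\|_p^2=\lim_d\lim_n\|S_{d,n}(e)\|_{p/2}.$$
For a box $\mathbf B'\subset\mathbb N^{k-1}$, Khintchine's inequality with coefficients in $\ell_2$ gives
$$\Big\|\Big(\sum_{\mathbf j\in\mathbf B'}(A'x_{\mathbf j})^2\Big)^{1/2}\Big\|_p^p\le\mathbb E_\sigma\Big\|A'\sum_{\mathbf j\in\mathbf B'}\sigma_{\mathbf j}x_{\mathbf j}\Big\|_p^p\le C\sup_{d,n}\Big\|\Big(\sum_{\mathbf i\in\mathbf B'\times B_{d,n}}(Ax_{\mathbf i})^2\Big)^{1/2}\Big\|_p^p.$$
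Thus $A'$ satisfies (5.5). By induction there are a block map $U'$ and $M>0$ with $\|A'U'e\|_p\le M\|e\|_p$ for $e\in E$. Apply Lemma 5.1 to the maps $M^{-1}A_iU'$. Then put $U_kx_a=u_a$ and $U=U'\otimes U_k$. ∎

**Theorem 5.3.** *Let $k\ge1$, let $Y$ be a closed subspace of $L_p$, and let $Q:Y\to Z_p^k$ be surjective. Then the identity of $Z_p^k$ factors through $Q$.*

*Proof.* Let $\mathbf B$ be a box. By unconditionality, $\|\sum_{\mathbf B}\sigma_{\mathbf i}x_{\mathbf i}\|_p\le C$ for every choice of signs. Lift this vector to $y(\sigma)\in Y$ with $\|y(\sigma)\|_p\le M$, where $M$ does not depend on $\mathbf B$ or $\sigma$. For $\mathbf i\in\mathbf B$ define
$$Ax_{\mathbf i}=\mathbb E_\sigma\,\sigma_{\mathbf i}\,y(\sigma)\in Y.$$
Then $QAx_{\mathbf i}=x_{\mathbf i}$. Bessel's inequality gives $\sum_{\mathbf B}(Ax_{\mathbf i})^2\le\mathbb E_\sigma y(\sigma)^2$ pointwise, so (5.5) holds.

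Take $U$ from Proposition 5.2. Then $AU:\Delta_p^k\to Y$ is bounded, and $U^\dagger QAU=U^\dagger U$ is the identity of $\Delta_p^k$. Apply Lemma 1.3. ∎

## 6. One summand is enough

*Proof of Theorem 0.2.* (a) By Theorem 5.3 there are operators $T$ and $B$ such that $BQT$ is the identity of $Z_p^k$. Proposition 4.2, applied to $T$ and $BQ$, gives $n$ with $\lambda(BQP_nT)\ne0$. By Proposition 4.1 the identity factors through $BQP_nT$, and hence through $Q|_{Y_n}$.

(b) Let $p$ be conjugate to $q$. Let $\tilde Y_r$ be the independent sum of the spaces of all mean zero functions in $L_r(\Omega_n)$. Extend $P_n$ by $P_nf=\mathbb E(f|\Omega_n)-\mathbb Ef$.

The map $f\mapsto(P_nf)$ is bounded from $L_r$ to $\ell_r(L_r)$ for $r=2$ and $r=\infty$, and hence for $r=p$. By Theorem 0.3(a), the orthogonal projection $\sum P_n$ is bounded on $L_p$, and therefore on $L_q$. So $\tilde Y_q$ is complemented in $L_q$, its dual is isomorphically $\tilde Y_p$, and $P_n^*=P_n$.

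Regard $S$ as an embedding into $\tilde Y_q$. Then $S^*$ maps $\tilde Y_p$ onto $Z_p^k$. By (a), the identity of $Z_p^k$ factors through $S^*P_n$ for some $n$. Taking adjoints, the identity of $Z_q^k$ factors through $P_nS:Z_q^k\to\tilde Y_q$. This operator takes its values in $Y_n$, and $\tilde Y_q$ is complemented in $L_q$. ∎

One might hope that a complemented subspace of $L_p$ lies outside the scale $R_p^\alpha$ only if it contains $X_p\otimes X_p$ complementably. This is false.

**Corollary 6.1.** *Let $1<r<\infty$, $r\ne2$. The space $W_r$ of (3.4) is complemented in $X_r\otimes X_r$ and is not isomorphic to a complemented subspace of any $R_r^\alpha$. It contains no complemented copy of $X_r\otimes X_r$.*

*Proof.* The first two assertions follow from the end of the proof of Theorem 0.1. The space $W_r$ is the independent sum of the spaces $[x_i\otimes x_j:i,j\in I_d]$, each of which is isomorphic to $\ell_2$. Theorem 0.2 gives the last assertion. ∎

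## 7. $\otimes^kX_p$ is primary

Write $Z=Z_p^k$, $k\ge1$. Splitting the first factor shows that $Z\cong Z\oplus Z$. For $k=1$ the next lemma is due to Johnson and Odell [JO]. We follow their idea of changing the weights until a given projection becomes bounded in a Hilbertian norm.

**Lemma 7.1.** *If $\Pi$ is a projection on $Z$, then $Z\oplus\Pi Z\cong Z$.*

*Proof.* For $z=\sum a_{\mathbf i}x_{\mathbf i}$ and $F\subset\{1,\dots,k\}$ put
$$\|z\|_F^p=\sum_{\mathbf i_F}\mu_{\mathbf i_F}\Big(\sum_{\mathbf i_{F^c}}\mu_{\mathbf i_{F^c}}a_{\mathbf i}^2\Big)^{p/2},$$
where $\mathbf i_F=(i_s)_{s\in F}$. By [A, Proposition 1.3], $\|z\|_p\sim\max_F\|z\|_F$.

Let $r=p/(p-2)$. Call a family $\phi=(\phi_F)$ of non-negative functions $\phi_F\in L_r(\mathbb N^F,\mu^F)$ a *weight*. Put
$$\|\phi\|=\max_F\|\phi_F\|_r,\qquad|z|_\phi^2=\sum_{\mathbf i}a_{\mathbf i}^2\mu_{\mathbf i}\sum_F\phi_F(\mathbf i_F).$$
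By the duality between $L_{p/2}$ and $L_r$, $\|z\|_p^2\sim\sup_{\|\phi\|\le1}|z|_\phi^2$.

Call $\phi$ *regular* if $\|\phi_F(\mathbf i_G,\cdot)\|_r\le\phi_G(\mathbf i_G)$ whenever $G\subset F$. Convergent sums of regular weights are regular. Any weight $\phi$ is dominated by the regular weight $\phi'_G=\sum_{F\supset G}\|\phi_F(\mathbf i_G,\cdot)\|_r$, and $\|\phi'\|\le2^k\|\phi\|$.

Let $V$ be an operator from $Z$ into a Hilbert space. Krivine's form of Grothendieck's inequality [LT, Theorem 1.f.14], applied to the coordinate lattice structure of $Z$, gives
$$\sum_j\|Vz_j\|^2\le C\|V\|^2\sup_{\|\phi\|\le1}\sum_j|z_j|_\phi^2.$$
The weights of norm at most one form a convex, weakly compact set. The minimax theorem therefore gives a single weight $\phi$ with $\|Vz\|\le|z|_\phi$ for all $z$ and $\|\phi\|\le C\|V\|^2$. We may take it to be regular.

Start with $\phi^0_\emptyset=1$ and $\phi^0_F=0$ for $F\neq\emptyset$. The preceding paragraph gives a constant $M$ and regular weights $\phi^n$ with $|\Pi z|_{\phi^n}\le|z|_{\phi^{n+1}}$ and $\|\phi^n\|\le M^n$. Then $\phi=\sum(2M)^{-n}\phi^n$ is regular, $\phi_\emptyset\ge1$, and $\Pi$ is bounded for $|\cdot|_\phi$.

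Let $\Sigma$ be the space of sequences $(z_n)$ in $Z$ with finite norm
$$\max\Big\{\Big(\sum\|z_n\|_p^p\Big)^{1/p},\Big(\sum|z_n|_\phi^2\Big)^{1/2}\Big\}.$$
The projection $\Pi$ acts boundedly on $\Sigma$ term by term. Shifting the sequences in its range gives $\Sigma\cong\Sigma\oplus\Pi Z$. Also $\Sigma\cong\Sigma\oplus\Sigma$, and $Z$ is complemented in $\Sigma$. By Pełczyński's decomposition method, it remains to embed $\Sigma$ complementably in $Z$.

Partition $\mathbb N^k$ into sets $A_F$ such that on $A_F$ the number $\phi_F(\mathbf i_F)$ is the largest of the $\phi_G(\mathbf i_G)$. Since $Z\cong Z\oplus Z$, it suffices to treat the part $\Sigma_F$ of $\Sigma$ supported on one $A_F$.

Fix $H\subset\{1,\dots,k\}$ and $\mathbf i_H$. On $A_F$ we have $\phi_F\ge\max(\phi_{F\cap H},1)$. By regularity and Chebyshev's inequality, the values of $\mathbf i_{F\setminus H}$ which occur in $A_F$ together with this $\mathbf i_H$ have total mass at most one. Hölder's inequality then gives $\|z\|_H\le\|z\|_{H\cup F}$ for $z$ supported on $A_F$.

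Write such a $z$ as $\sum_{\mathbf j\in\mathbb N^F}x_{\mathbf j}\otimes z_{\mathbf j}$, with $z_{\mathbf j}\in Z_p^l$ and $l=k-|F|$. We obtain
$$\|z\|_p^p\sim\sum_{\mathbf j}\mu_{\mathbf j}\|z_{\mathbf j}\|_p^p,\qquad|z|_\phi^2\sim\sum_{\mathbf j}\mu_{\mathbf j}\phi_F(\mathbf j)\|z_{\mathbf j}\|_2^2.$$
So $\Sigma_F$ is isomorphic to the span of part of the natural basis of the space of sequences $(v_m)$ in $Z_p^l$ with norm
$$\max\Big\{\Big(\sum\|v_m\|_p^p\Big)^{1/p},\Big(\sum w_m^2\|v_m\|_2^2\Big)^{1/2}\Big\}.$$
Here each $w_m^2$ is a positive number of the form $\mu_{\mathbf j}^{1/r}\phi_F(\mathbf j)\le\|\phi\|$.

Choose disjoint sets $N_m\subset\mathbb N$, each meeting every $I_d$ in an infinite set. If $F=\emptyset$, then the $w_m$ are constant, and by Theorem 0.3(a) this sequence space is isomorphic to $[x_{\mathbf i}:\mathbf i\in\bigcup_mN_m^k]$.

If $F\ne\emptyset$, choose distinct $i_m$ with $\mu_{i_m}^{1/2-1/p}\sim w_m$. The sequence space is then isomorphic to $[x_{\mathbf i}:\mathbf i\in\bigcup_m\{i_m\}\times N_m^l]\subset Z_p^{l+1}$, and $l+1\le k$. In both cases it embeds complementably in $Z$. ∎

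**Theorem 7.2.** *For $k\ge1$ and $1<r<\infty$, $r\ne2$, the space $\otimes^kX_r$ is primary.*

*Proof.* By duality assume that $r=p>2$. Let $\Pi$ be a projection on $Z$. Since $\lambda(\Pi)+\lambda(I-\Pi)=1$, we may assume that $\lambda(\Pi)\ne0$. By Proposition 4.1, $\Pi Z\cong Z\oplus V$ for some complemented subspace $V$ of $Z$. Lemma 7.1 gives $\Pi Z\cong Z$. ∎

## 8. Final remarks and open problems

**1.** Problem 2 of [A] asks whether $\ell_{r_n}(\cdots\ell_{r_2}(\ell_{r_1})\cdots)$ embeds in $R_q^{\omega n}$ when $2\ge r_1>\dots>r_n>q$. Alspach observed that if $\ell_{r_2}(\ell_{r_1})$ embedded in no $R_q^\alpha$, this would give another proof of his Corollary 8.4. In fact the embeddings exist, so these spaces cannot detect the obstruction in Theorem 0.1.

Since $\ell_2$ embeds in $R_t^\omega$, it suffices by induction to embed $\ell_r(R_r^\alpha)$ in $R_t^{\alpha+\omega}$ for $1\le t<r<2$. We use a discrete form of the Lévy representation of an $r$-stable law.

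For $j\ge0$ take one symmetric $\{0,\pm1\}$-valued dyadic step function $\zeta$ whose support has measure $2^{-j}$. For $j<0$ take $2^{-j}$ such functions with full support. Given $(y_i)\in\ell_r(R_r^\alpha)$, place all the functions $2^{j/r}\zeta\otimes y_i$ in different summands of $R_t^{\alpha+\omega}$ and add them.

By Theorem 0.3(b), the norm of the sum is equivalent to the Orlicz norm of the disjoint sum for $M(s)=\min(s^2,s^t)$. Since $t<r<2$,
$$\sum_{j\in\mathbb Z}2^{-j}M(2^{j/r}s)\sim s^r.$$
Hence that norm is equivalent to $(\sum\|y_i\|_r^r)^{1/r}$.

**2.** Theorem 0.1 includes $q=1$, but the proof of Theorem 0.2(b) uses duality and does not. If $X_1\otimes X_1$ embeds in an independent sum of subspaces of $L_1$, must it embed in one of the summands?

**3.** Proposition 3.2 gives a necessary condition for a subspace of $L_q$ to embed in some $R_q^\alpha$. We do not know an intrinsic condition which is both necessary and sufficient, even for complemented subspaces.
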